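\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\C}{\mathbf C}
\newcommand{\F}{\mathbf F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\Oc}{\mathcal O}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Isog}{Isog}
\DeclareMathOperator{\BT}{BT}
\DeclareMathOperator{\Ab}{Ab}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{sect}[thm]{}
\newtheorem{rem}[thm]{Remark}

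\title[Isogeny classes over arbitrary constant fields]
{Isogeny classes of abelian varieties over function fields with
arbitrary constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zarhin proved that prime-to-$p$ isogeny classes of abelian varieties are
finite over finitely generated extensions of $\F_p$. We extend his theorem to
function fields over any field of characteristic $p$: a given abelian variety
occurs as a specialization of only finitely many members of such a class.
Over an algebraically closed field we also remove the isogeny hypothesis.
Abelian schemes of given dimension and bounded ramification that specialize
somewhere to a given abelian variety form finitely many $p$-power isogeny
classes. Further results concern $p$-divisible groups and homomorphisms of
$n$-torsion subgroups for all $n$.
\end{abstract}

\maketitle

\section{Introduction}

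Let $p$ be a prime, $F$ a field of characteristic $p$, $\bar F$ an algebraic
closure and $\Gal(F)$ the absolute Galois group. The letter $\ell$ always
denotes a prime other than $p$. For an abelian variety $X$ over $F$ we denote
by $X^t$ its dual, by $X[n]$ the scheme-theoretic kernel of multiplication by
$n$, by $X[p^\infty]$ its $p$-divisible group, and by
$T_\ell(X)\subset V_\ell(X)$ its integral and rational Tate modules.
Homomorphisms are defined over the ground field unless another field is named.

If $P$ is a set of primes, a \emph{$P$-isogeny} is an isogeny whose degree has
all its prime factors in $P$. Being $P$-isogenous is an equivalence relation.
We consider two sets of $F$-isomorphism classes of abelian varieties,
$$\Isog(X,F)\subset\BT(X,F).$$
The first consists of those $Y$ that are related to $X$ by an isogeny of
degree prime to $p$. The second consists of all $Y$ with
$Y[p^\infty]\cong X[p^\infty]$ over $F$.

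The following two theorems are our starting point.

\begin{thm}[Zarhin \cite{Z76}, Mori {\cite[Ch.~XII, Th.~2.5]{MB}}]\label{ZM}
Let $F$ be finitely generated over $\F_p$, and let $A,B$ be abelian varieties
over $F$. Then the $\Gal(F)$-module $V_\ell(A)$ is semisimple and
$$\Hom(A,B)\otimes\Z_\ell=\Hom_{\Gal(F)}(T_\ell(A),T_\ell(B)).$$
In particular, $A$ and $B$ are isogenous if $V_\ell(A)\cong V_\ell(B)$.
\end{thm}

\begin{thm}[Zarhin {\cite[Ths.~2.1 and 2.6]{Z14}}]\label{Zfin}
Let $F$, $A$, $B$ be as in Theorem \ref{ZM}.
\begin{itemize}
\item[(i)] The set $\Isog(A,F)$ is finite.
\item[(ii)] There is an integer $r\ge1$ such that, for $n$ prime to $p$, every
homomorphism $A[n]\to B[n]$ agrees on $A[n/(n,r)]$ with an element of
$\Hom(A,B)$.
\end{itemize}
\end{thm}

We shall replace $\F_p$ by an arbitrary field of characteristic $p$. Taken
literally, Theorem \ref{Zfin} then becomes false: both parts fail for a
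constant ordinary elliptic curve over $\bar\F_p(t)$. Positive results were
known under restrictions on endomorphisms. If $p>2$, $F$ is a function field
over $\bar\F_p$ and $\End(A)=\Z$, then Zarhin \cite{Z13} showed that all
$V_\ell(A)$ and almost all $A[\ell]$ are absolutely simple, which implies (i).
For finite and infinite isogeny classes over complex function fields, see
\cite{Z08}.

We make no assumption on endomorphisms. Instead we show that any failure of
Theorem \ref{Zfin} is already visible in a single fibre. The following
definition allows the fibre to be degenerate and to lie over any point.

\begin{sect}\label{defsp}
Let $k$ be a field of characteristic $p$ and $K$ a finitely generated extension
of $k$ of positive transcendence degree, with $\bar k\subset\bar K$. Let $L$ be
a finite extension of $K\bar k$. A \emph{prime divisor} of $L$ is the discrete
valuation $v$ attached to a point of codimension one on some normal
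$\bar k$-variety with function field $L$. Suppose that an abelian variety $B$
over $K$ has semistable reduction at $v$. The identity component of the special
fibre of its N\'eron model is then an extension of an abelian variety $B_v$ by
a torus.

Let $B_0$ be an abelian variety over $\bar k$, possibly zero. We call $B_0$ a
\emph{specialization} of $B$ if, for some $L$ and $v$, the varieties $B_v$ and
$B_0$ are isomorphic over the algebraic closure of the residue field of $v$. If
they are $P$-isogenous over that field, we call $B_0$ a
\emph{$P$-specialization} of $B$. These notions do not change when $K$ is
replaced by a finite extension or by $K\bar k$.

If $B$ extends to an abelian scheme over a $\bar k$-variety with function field
$K\bar k$, then every closed fibre is a specialization of $B$. To see this,
blow up the point and normalize.
\end{sect}

\section{Main results}

In this section $k$ is any field of characteristic $p$, and $K$ is as in
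\ref{defsp}.

\begin{thm}\label{main}
Let $A$ be an abelian variety over $K$ and $B_0$ an abelian variety over
$\bar k$. Then only finitely many members of $\Isog(A,K)$ have $B_0$ as a
specialization, or even as a $\{p\}$-specialization.
\end{thm}

The place at which $B_0$ occurs may vary with the member of $\Isog(A,K)$, and
no polarization is fixed.

\begin{cor}\label{cor}
Let $A$ be an abelian variety over $K$.
\begin{itemize}
\item[(i)] Suppose that $A$ extends to an abelian scheme $\cA$ over a normal
$k$-variety $S$ with function field $K$. If $\Isog(\cA_s,k(s))$ is finite for
one closed point $s\in S$, then $\Isog(A,K)$ is finite.
\item[(ii)] If $A$ has a specialization that is supersingular or zero, then
$\Isog(A,K)$ is finite.
\item[(iii)] The sets $\Isog(X,K)$ are finite for all $X$ over $K$ if and only
if the sets $\Isog(X,k)$ are finite for all $X$ over $k$.
\end{itemize}
\end{cor}

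\begin{rem}
Over a finite field there are finitely many abelian varieties of each
dimension. So for finite $k$ the hypothesis of (i) always holds, and Theorem
\ref{main} amounts to Theorem \ref{Zfin}(i). Our proof uses that theorem,
together with a theorem of Cadoret, Hui and Tamagawa \cite{CHT}.
\end{rem}

Next we drop the assumption that the varieties are isogenous. Let $k$ be
algebraically closed, $S$ a normal $k$-variety with function field $K$, and
$L/K$ a finite extension. Let $\Ab_g(S,L)$ be the set of $g$-dimensional
abelian varieties over $K$ that extend to abelian schemes over $S$ and are
\emph{tame} at every prime divisor of $L$. Here tame means that the reduction
becomes semistable after a tamely ramified extension.

\begin{thm}\label{shaf}
Let $k$ be algebraically closed, $B_0$ an abelian variety over $k$, and $P$ any
set of primes containing $p$. The members of $\Ab_g(S,L)$ that have $B_0$ as a
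$P$-specialization lie in finitely many $P$-isogeny classes over $K$. The
number of isogeny classes in which they lie is bounded in terms of $S$, $L$ and
$g$ alone.
\end{thm}

\begin{rem}
If $p>2g+1$, tameness is automatic, so the theorem applies to all abelian
schemes of relative dimension $g$ over $S$. Indeed, if $\ell\ge3$ is a
primitive root modulo $p$, then $p\nmid\#\GL_{2g}(\F_\ell)$, and rational
$\ell$-torsion forces semistability by Raynaud's criterion
\cite[Prop.~4.7]{SGA7}. Neither this inequality nor the condition $p\in P$ can
be weakened; see Section \ref{conclude}.

Over $\C$, finiteness of polarized families with a prescribed fibre at a
prescribed point is classical; see \cite{Gr,Fa,De}. In characteristic $p$, Litt
\cite{Litt} proved finiteness of the geometric $\ell$-adic representations. We
use his theorem, but these representations do not determine the isogeny class.
For curves over $\bar\F_p$, Cheng \cite{Cheng}, building on work of Bakker,
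Shankar and Tsimerman, proves finiteness up to $p$-power isogeny of tame
principally polarized families with geometric endomorphism ring $\Z$.
\end{rem}

The last two results involve the prime $p$ itself. The first says that the
$p$-divisible group and one specialization leave only finitely many
possibilities for an abelian variety.

\begin{thm}\label{bt}
Let $A$ be an abelian variety over $K$ and $B_0$ an abelian variety over
$\bar k$. Then only finitely many members of $\BT(A,K)$ have $B_0$ as a
specialization.
\end{thm}

\begin{thm}\label{hom}
Let $\cA,\cB$ be abelian schemes over a normal $k$-variety $S$ with function
field $K$, and let $s\in S$ be a closed point. There is an integer $r\ge1$,
whose prime-to-$p$ part does not depend on $s$, with the following property.

Let $n$ be any positive integer and $u_n\colon\cA[n]\to\cB[n]$ a homomorphism
over $S$. Suppose that its geometric fibre at $s$ is induced by a homomorphism
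$\cA_{\bar s}\to\cB_{\bar s}$. Then $u_n$ agrees on $\cA[n/(n,r)]$ with a
homomorphism $\cA\to\cB$.
\end{thm}

\begin{rem}
For finite $k$ and $n$ prime to $p$, the hypothesis at $s$ holds after $n$ is
lowered by a bounded factor, by Theorem \ref{Zfin}(ii) over the finite field
$k(s)$. Thus Theorem \ref{hom} extends Theorem \ref{Zfin}(ii) for function
fields. It is also a version with finite coefficients of Grothendieck's theorem
\cite{Gr} that, in characteristic zero, a homomorphism of Tate modules is
algebraic as soon as it is algebraic on one fibre. For $p$-power torsion over
finitely generated fields, see D'Addezio \cite{DA} and Skorobogatov \cite{Sk}.
\end{rem}

Section \ref{help} collects the tools. Section \ref{proofs} proves Theorems
\ref{main} and \ref{shaf} and Corollary \ref{cor}, and treats the primes
$\ell\neq p$ in Theorem \ref{hom}. Section \ref{atp} proves Theorem \ref{bt}
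and completes Theorem \ref{hom}. Section \ref{conclude} gives examples showing
that the hypotheses are needed.

\section{Isogenies and geometric monodromy}\label{help}

\begin{thm}[Lenstra, Oort, Zarhin \cite{LOZ}]\label{loz}
An abelian variety over any field has only finitely many abelian subvarieties
up to the action of its automorphism group.
\end{thm}

\begin{lem}\label{base}
Let $A$ be an abelian variety over a field $F$ of characteristic $p$, and
$F'/F$ any field extension. Then $\BT(A,F)\to\BT(A_{F'},F')$ has finite fibres.
\end{lem}

\begin{proof}
Let $F_s$ be the separable closure of $F$. The endomorphisms of $A[p^\infty]$
over $F_s$ form a finitely generated $\Z_p$-module. Those with open stabilizer
in $\Gal(F)$ form a submodule, which is therefore fixed by $\Gal(F_1)$ for one
finite separable extension $F_1/F$. For $B,B'\in\BT(A,F)$ the group
$\Hom_{F_s}(B,B')$ embeds equivariantly in this submodule. So all its elements
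are defined over $F_1$.

If $B$ and $B'$ are isomorphic over $F'$, they are isomorphic over $F_s$ by
rigidity of homomorphisms, and hence over $F_1$. Then $B'$ is an abelian
subvariety of the Weil restriction $\Res_{F_1/F}B_{F_1}$. Now apply Theorem
\ref{loz}.
\end{proof}

\begin{sect}\label{descent}
For the rest of this section $k$ is algebraically closed. A \emph{descent} of
$K/k$ consists of a finitely generated subfield $k_0\subset k$ and a finitely
generated regular extension $K_0/k_0$ inside $K$, such that $K$ is the fraction
field of $K_0\otimes_{k_0}k$. Any finite collection of varieties and morphisms
over $K$ is defined over some descent. We put
$$\Pi=\Gal(K_0),\qquad\Gamma=\Gal(k_0),\qquad
\Delta=\ker(\Pi\twoheadrightarrow\Gamma).$$
The image of $\Gal(K)$ in $\Pi$ is $\Delta$. An open subgroup of $\Pi$
containing $\Delta$ corresponds to another descent, obtained by a finite
extension of $k_0$. We call this operation \emph{shrinking} $\Gamma$.
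\end{sect}

The next lemma is well known.

\begin{lem}\label{ss}
For an abelian variety $A$ over $K$, the Zariski closure of the image of
$\Gal(K)$ in $\GL(V_\ell(A))$ has semisimple identity component.
\end{lem}

\begin{proof}
After a finite extension we may choose a descent for which the Zariski closure
$G$ of the image of $\Pi$ is connected. It is reductive by Theorem \ref{ZM}. By
Katz and Lang \cite[Th.~1]{KL}, the image of $\Delta$ in the abelianized
fundamental group of a smooth model of $K_0/k_0$ is the product of a finite
group and a pro-$p$ group. Hence $\Delta$ has finite image in the $\ell$-adic
group $(G/G^{\mathrm{der}})(\Q_\ell)$. The identity component in question is
thus a normal subgroup of the semisimple group $G^{\mathrm{der}}$.
\end{proof}

\begin{thm}[Cadoret, Hui, Tamagawa \cite{CHT}]\label{cht}
Let $A,B$ be abelian varieties over $K$, and put
$H=\Hom_{\Z_\ell}(T_\ell(A),T_\ell(B))$. For all but finitely many $\ell$, the
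$\Gal(K)$-modules $A[\ell]$ and $H/\ell H$ are semisimple, and
$H^{\Gal(K)}\to(H/\ell H)^{\Gal(K)}$ is surjective.
\end{thm}

In \cite{CHT} semisimplicity and lifting of invariants are proved for the
cohomology of any smooth proper family over a smooth connected $k$-variety. The
modules above are direct summands of the cohomology of $A^t$ and of
$A\times B^t$.

\begin{lem}\label{local}
Fix a descent, an abelian variety $A$ over $K_0$ and an abelian variety $B_0$
over $k_0$. Let $A_K\to B$ be an isogeny over $K$, and use it to identify
$V_\ell(B)$ with $V=V_\ell(A)$. Suppose that $B_0$ is a $P$-specialization of
$B$. Consider the $\Gamma$-module
$$M=\Z_\ell(1)^a\oplus T_\ell(B_0)\oplus\Z_\ell^a,\qquad a=\dim A-\dim B_0.$$
Then there are a closed subgroup $D\subset\Pi$ with open image in $\Gamma$, a
filtration of $V$ stable under both $D$ and $\End_\Delta(V)$, and a
$D$-isomorphism $\gr V\cong M\otimes\Q_\ell$. If $\ell\notin P$, the
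isomorphism can be chosen to carry $\gr T_\ell(B)$ onto $M$.
\end{lem}

\begin{proof}
Take $L$ and $v$ as in \ref{defsp}. The isogeny $A_K\to B$, the model of $L$
with its divisor, and the semiabelian model of $B$ at $v$ are all defined over
a finitely generated extension of $k_0$ in $k$. We obtain a finitely generated
field containing $K_0$, with a discrete valuation that is trivial on $k_0$ and
has residue field finitely generated over $k_0$. Its decomposition group
therefore has open image in $\Gamma$. Its inertia group $I$ maps into $\Delta$.

By \cite[Sect.~2]{SGA7}, the filtration
$$0\subset\sum_{\sigma\in I}(\sigma-1)V\subset V^I\subset V$$
induces a filtration of $T_\ell(B)$ with the following graded pieces: the Tate
module of the toric part of the reduction of $B$; the module $T_\ell(B_v)$; and
the character group of the toric part for $B^t$, tensored with $\Z_\ell$. The
filtration is stable under $\End_\Delta(V)$, since this algebra commutes with
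$I$. Over a finite extension of the residue field both tori split and the
$P$-isogeny between $B_v$ and $B_0$ is defined. Take for $D$ the image in $\Pi$
of the corresponding open subgroup of the decomposition group.
\end{proof}

\begin{sect}\label{tame}
Let $S$ be a $k$-variety with function field $K$, and $L/K$ a finite extension.
By de Jong's theorem on alterations \cite{dJ96}, there is a dominant morphism
$U\to S$ such that $k(U)$ is a finite extension of $L$ and $U$ is the
complement of a strict normal crossings divisor in a smooth projective variety.
By the tame Lefschetz theorem \cite[Th.~1.1]{EK}, there is a smooth curve
$C\subset U$ for which the map of tame fundamental groups
$\pi_1^{\mathrm t}(C)\to\pi_1^{\mathrm t}(U)$ is surjective. In particular,
$\pi_1^{\mathrm t}(U)$ is topologically finitely generated
\cite[Exp.~XIII]{SGA1}.
\end{sect}

\begin{thm}[Litt {\cite[Cor.~1.1.5(3)]{Litt}}]\label{litt}
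Let $C$ be a smooth connected curve over $k$. Up to isomorphism, only finitely
many semisimple tame representations $\pi_1(C)\to\GL_n(\Q_\ell)$ occur in the
cohomology of smooth proper families over $C$.
\end{thm}

Litt takes $C$ to be defined over a finitely generated field, which we may
always arrange. He allows the families to be defined over any algebraically
closed extension of that field.

\section{Proofs of the main results away from $p$}\label{proofs}

The main step is to show that a prescribed specialization confines the members
of an isogeny class to one finitely generated field of definition.

\begin{thm}\label{core}
Let $k$ be algebraically closed, $A$ an abelian variety over $K$, $B_0$ an
abelian variety over $k$, and $P$ a set of primes containing $p$. Consider the
quotients $B=A/W$ by finite $K$-subgroups $W$ whose order has no prime factor
in $P$. Up to isomorphism, only finitely many of them have $B_0$ as a
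$P$-specialization.
\end{thm}

\begin{proof}
We may assume $\dim A>0$.

\emph{Step 1. Choice of a descent.} Fix a prime $N\ge3$ other than $p$. By
Lemma \ref{base} we may assume that $A[N]$ is constant. Choose a descent such
that $A$ and its $N$-torsion points are defined over $K_0$, and $B_0$ and its
$N$-torsion points are defined over $k_0$.

For every $\ell$, the Zariski closure $G_\ell$ of the image of $\Pi$ in
$\GL(V_\ell(A\times B_0))$ is then connected (cf.\ \cite{SZ}). Indeed, spread
$A\times B_0$ out over a normal $\F_p$-variety with function field $K_0$. The
eigenvalues of each Frobenius element are algebraic integers congruent to $1$
modulo $N$, so they generate a torsion-free group. Hence each Frobenius element
lies in the identity component, and Chebotarev's theorem gives connectedness.
Consequently every open subgroup of $\Pi$ has dense image in $G_\ell$.

Fix $\ell\notin P$. Put $V=V_\ell(A)$ and $E=\End_\Delta(V)$, and let $Z$ be
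the center of $E$, with maximal order $\Oc_Z$. The algebra $E$ is semisimple by
Lemma \ref{ss}. For a $\Delta$-stable lattice $\Lambda\subset V$ put
$E(\Lambda)=\End_\Delta(\Lambda)$; this is an order in $E$.

The group $\Pi$ acts on $E$ by conjugation, through $\Gamma$. It acts on $Z$
through a finite group, hence trivially. We note the following consequence.
\begin{equation}\label{unit}
\text{If $\pi\Lambda=z\Lambda$ for a lattice $\Lambda$, $\pi\in\Pi$ and
$z\in Z^\times$, then $z\in\Oc_Z^\times$.}
\end{equation}
Indeed, $\pi^m\Lambda=z^m\Lambda$ for all $m$, and the orbit of $\Lambda$ under
the compact group $\Pi$ is finite. So some positive power of $z$ stabilizes
$\Lambda$.

\emph{Step 2. An invariant order.} Let $B=A/W$ have $B_0$ as a
$P$-specialization, and put $\Lambda=T_\ell(B)\subset V$. We claim that
$E(\Lambda)$ is contained in an order $E'$ of $E$ that is stable under all of
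$\Pi$.

Lemma \ref{local} gives a $D$-equivariant homomorphism of algebras
$$\iota\colon E\longrightarrow\End(\gr V)\cong\End(M\otimes\Q_\ell).$$
Its kernel is a nilpotent ideal, hence zero. The group $\Delta$ acts trivially
on the source and on the target, so $\iota$ is equivariant for the open
subgroup $D\Delta$ of $\Pi$. Both sides are algebraic representations of
$G_\ell$, the cyclotomic character being the multiplier of a Weil pairing on
$V$. By Step 1, $\iota$ is $\Pi$-equivariant. Therefore
$$E'=\iota^{-1}(\End_{\Z_\ell}(M))$$
is a $\Pi$-stable order. It contains $E(\Lambda)$, because $\gr\Lambda=M$.

\emph{Step 3. Large $\ell$.} Suppose that $A[\ell]$ is a semisimple
$\Delta$-module and that $E(T_\ell(A))\to\End_\Delta(A[\ell])$ is surjective.
By Theorem \ref{cht} this excludes a finite set of primes, which depends only
on $A$. We claim that $\Lambda$ is $\Pi$-stable.

First, all $\Delta$-stable lattices in $V$ are isomorphic to $T_\ell(A)$ as
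$\Delta$-modules. By scaling and induction it suffices to consider stable
lattices $\ell\Lambda_1\subset\Lambda_2\subset\Lambda_1$ with
$\Lambda_1\cong T_\ell(A)$. The submodule $\Lambda_2/\ell\Lambda_1$ is the
image of an idempotent of
$\End_\Delta(\Lambda_1/\ell\Lambda_1)=E(\Lambda_1)/\ell E(\Lambda_1)$. Lift it
to an idempotent $e\in E(\Lambda_1)$. Then $e+\ell(1-e)$ maps $\Lambda_1$
isomorphically onto $\Lambda_2$.

It follows that $E(\Lambda)/\ell E(\Lambda)$ is semisimple. So $E(\Lambda)$ is
a product of matrix rings over unramified extensions of $\Z_\ell$. It is thus a
maximal order, it contains $\Oc_Z$, and its normalizer in $E^\times$ is
$Z^\times E(\Lambda)^\times$. By maximality $E(\Lambda)=E'$, so $E(\Lambda)$ is
$\Pi$-stable.

Let $\pi\in\Pi$. The lattice $\pi\Lambda$ is $\Delta$-stable, so
$\pi\Lambda=b\Lambda$ for some $b\in E^\times$. Then
$$bE(\Lambda)b^{-1}=E(\pi\Lambda)=\pi E(\Lambda)\pi^{-1}=E(\Lambda).$$
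Hence $\pi\Lambda=z\Lambda$ for some $z\in Z^\times$. By \eqref{unit},
$\pi\Lambda=\Lambda$.

\emph{Step 4. The remaining $\ell$.} We claim that the size of the $\Pi$-orbit
of $\Lambda$ is bounded independently of $B$. We use the local
Jordan--Zassenhaus theorem \cite[Sect.~24]{CR}: for an order in a semisimple
$\Q_\ell$-algebra, the stable lattices in a given finite-dimensional module
fall into finitely many isomorphism classes. In particular there are finitely
many possibilities for the $\Delta$-module $\Lambda$. So it is enough to find a
bound that depends only on this module.

Let $R\subset\End(\Lambda)$ be the $\Z_\ell$-algebra generated by $\Delta$ and
$E(\Lambda)$. The algebra $R\otimes\Q_\ell$ is generated by two commuting
semisimple algebras, so it is semisimple. Its centralizer in $\End(V)$ is $Z$.
Hence the $R$-stable lattices form finitely many $Z^\times$-orbits.

Put $\Lambda'=E'\Lambda$. Since $\Pi$ normalizes $\Delta$ and $E'$, all the
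lattices $\pi\Lambda'$ are $R$-stable. By \eqref{unit}, those in one
$Z^\times$-orbit lie in one $\Oc_Z^\times$-orbit. The latter is finite, and its
size depends only on the $Z^\times$-orbit. This bounds the size of the
$\Pi$-orbit of $\Lambda'$.

Every order containing $E(\Lambda)$ lies in the dual of $E(\Lambda)$ for the
trace form. So $[\Lambda':\Lambda]$ is also bounded in terms of the
$\Delta$-module $\Lambda$. Each $\pi\Lambda$ is a sublattice of $\pi\Lambda'$
of this same index, and the claim follows.

\emph{Step 5. Conclusion.} The image of $\Pi$ in $\GL(V)$ is a compact
$\ell$-adic Lie group, so it has finitely many open subgroups of each index.
Let $\Pi_1$ be the intersection of the stabilizers of the lattices $T_\ell(B)$,
taken over all $\ell\notin P$ and all $B=A/W$ under consideration. By Steps 3
and 4, $\Pi_1$ is open. It contains $\Delta$, so its fixed field $K_1$ is a
finitely generated subfield of $K$. Each subgroup
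$$W=\bigoplus_{\ell\notin P}T_\ell(B)/T_\ell(A)$$
is defined over $K_1$. Thus each $B$ comes from $\Isog(A,K_1)$, which is finite
by Theorem \ref{Zfin}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{base} we may replace $K/k$ by $K\bar k/\bar k$. Now apply Theorem
\ref{core} with $P=\{p\}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) Write $B\in\Isog(A,K)$ as $A/W$ with $p\nmid\#W$. Since $S$ is normal, $W$
extends to a finite \'etale subgroup of $\cA$. The quotient is an abelian
scheme whose fibre at $s$ lies in the finite set $\Isog(\cA_s,k(s))$. Apply
Theorem \ref{main} to each member of this set.

(ii) Let $A_0$ be the given specialization. At the same prime divisor, every
$B\in\Isog(A,K)$ specializes to a member of $\Isog(A_0,\bar k)$. So it suffices
to see that this set is finite. Over a suitable finitely generated field of
definition of $A_0$, the Galois group acts by scalars on every $T_\ell(A_0)$.
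All finite subgroups of order prime to $p$ are then rational, and Theorem
\ref{Zfin}(i) applies.

(iii) The property passes from $K$ to $k$ by Lemma \ref{base}. For the
converse, by (i) it is enough to pass from $k$ to a finite extension $k'$.
Suppose first that $k'/k$ is separable. Weil restriction maps $\Isog(X,k')$ to
$\Isog(\Res_{k'/k}X,k)$, and each $Y$ is a direct factor of
$(\Res_{k'/k}Y)_{k'}$. So Theorem \ref{loz} gives finiteness. In general, a
power of Frobenius embeds $k'$ in a finite separable extension of $k$, and we
apply Lemma \ref{base} to this embedding.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shaf}]
Fix $\ell$. We may assume $g\geq1$.

\emph{Step 1. Geometric representations.} Take $C\subset U\to S$ as in
\ref{tame}. For $B\in\Ab_g(S,L)$ the module $V_\ell(B)$ is a semisimple
representation of $\pi_1^{\mathrm t}(U)$, determined by its restriction to $C$.
By Theorem \ref{litt} there are finitely many such representations. The
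semisimple $\Gal(K)$-module $V_\ell(B)$ embeds in the module induced from its
restriction to $\Gal(k(U))$. So the $\Gal(K)$-modules $V_\ell(B)$ fall into a
finite number $\nu=\nu(S,L,g)$ of isomorphism classes.

\emph{Step 2. Isogeny classes.} Put $h=2^{(2g)^{2g}}$. Suppose that
$B_1,\dots,B_{h+1}$ have isomorphic $\Gal(K)$-modules $V_\ell(B_j)$, and that
each has $B_0$ as a $P$-specialization. We show that two of them are isogenous.
This bounds the number of isogeny classes by $\nu h$.

Choose a descent over which $B_0$ and all $B_j$ are defined. We may assume that
the $B_j$ have good reduction on a smooth model $U_0$ of $K_0/k_0$ with a
rational point. Then $\pi_1(U_0)$ is the semidirect product of the geometric
fundamental group and $\Gamma$. Choose a finite extension $\Omega/\Q_\ell$ such
that the simple $\Delta$-constituents of $V_j=V_\ell(B_j)\otimes\Omega$ are
absolutely simple. Let $W_i$ be the distinct constituents and $w_i=\dim W_i$.

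After shrinking, $\Gamma$ preserves each simple factor $\End(W_i)$ of the
algebra spanned by $\Delta$. This gives continuous homomorphisms
$\Gamma\to\PGL(W_i)$. They lift to $\SL(W_i)$ after shrinking again, since
$\SL(W_i)\to\PGL(W_i)$ is a local isomorphism. Thus $W_i$ becomes a
$\Pi$-module. Its determinant has finite order, by Lemma \ref{ss}. We have
\begin{equation}\label{dec}
V_j\cong\bigoplus_i W_i\otimes H_{ij},\qquad H_{ij}=\Hom_\Delta(W_i,V_j).
\end{equation}
The $H_{ij}$ are $\Gamma$-modules, and they are semisimple by Theorem \ref{ZM}.

Apply Lemma \ref{local} to $B_j$. It gives a subgroup $D_j$ and a module $M$,
which is the same for all $j$. Replace $D_j$ by an open subgroup on which every
$\det W_i$ is trivial. As $D_j$-modules,
$$H_{ij}^{\otimes w_i}\cong\det(W_i)\otimes H_{ij}^{\otimes w_i}
\subset V_j^{\otimes w_i}.$$
In characteristic zero, semisimplicity is preserved by tensor products and by
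restriction to subgroups of finite index. So the left side is semisimple, and
the semisimplification of the right side is $(M\otimes\Omega)^{\otimes w_i}$.
After shrinking $\Gamma$, every $H_{ij}^{\otimes w_i}$ is therefore isomorphic
to a $\Gamma$-submodule of $(M\otimes\Omega)^{\otimes w_i}$.

A semisimple module of dimension $d$ has at most $2^d$ submodules up to
isomorphism, and $\sum_i(2g)^{w_i}\le(2g)^{2g}$. Hence there are $j\ne j'$ such
that $H_{ij}^{\otimes w_i}\cong H_{ij'}^{\otimes w_i}$ for all $i$. The
characters of $H_{ij}$ and $H_{ij'}$ then have the same $w_i$-th power. They
are continuous and take the same nonzero value at the identity, so they agree
near the identity. After a last shrinking, $H_{ij}\cong H_{ij'}$ for all $i$.
By \eqref{dec}, $V_j\cong V_{j'}$, and hence
$V_\ell(B_j)\cong V_\ell(B_{j'})$ as $\Pi$-modules. By Theorem \ref{ZM}, $B_j$
and $B_{j'}$ are isogenous.

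\emph{Step 3. $P$-isogeny classes.} Choose a variety $A$ in each of these
finitely many isogeny classes. Let $A\to B$ be an isogeny, where $B$ has $B_0$
as a $P$-specialization. Let $W$ be the sum of the $\ell$-primary parts of its
kernel for $\ell\notin P$. Then $A/W$ is $P$-isogenous to $B$. A $P$-isogeny
induces a $P$-isogeny on the abelian parts of semistable reductions, so $B_0$
is a $P$-specialization of $A/W$. Theorem \ref{core} leaves finitely many
possibilities for $A/W$.
\end{proof}

In the setting of Theorem \ref{hom}, let $A,B$ be the generic fibres of
$\cA,\cB$. Since $S$ is normal, $\Hom(A,B)=\Hom(\cA,\cB)$. We call a
homomorphism $\cA[n]\to\cB[n]$ \emph{algebraic} if it is induced by an element
of this group. This may be checked on the generic fibre. We call it
\emph{algebraic at $s$} if it satisfies the hypothesis of Theorem \ref{hom}.

\begin{lem}\label{homl}
There is an integer $r'\geq1$ with the following property. If $p\nmid n$ and
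$u_n\colon\cA[n]\to\cB[n]$ is algebraic at some closed point, then $r'u_n$ is
algebraic.
\end{lem}

\begin{proof}
All geometric homomorphisms $A\to B$ are defined over one finite Galois
extension $K'/K$. If $r'u_n$ is induced by one of them, then $[K':K]r'u_n$ is
induced by its trace. So we may assume that $k$ is algebraically closed. It
suffices to find constants for $n$ a power of each $\ell$, almost all of them
equal to $1$.

Put $H=\Hom_{\Z_\ell}(T_\ell(A),T_\ell(B))$. Let $H'$ be its submodule of
$\pi_1(S)$-invariants, and let $H''$ be the saturation of
$\sum_\sigma(\sigma-1)H$, where $\sigma$ runs over $\pi_1(S)$. By Lemma
\ref{ss}, the sum $H'+H''$ is direct and has finite index in $H$. Since $H''$
has no nonzero invariants, $(H''\otimes\Q_\ell/\Z_\ell)^{\pi_1(S)}$ is finite.
Let $c$ be the least power of $\ell$ that kills this group and
$H/(H'\oplus H'')$.

For almost all $\ell$ we have $c=1$. Indeed, by Theorem \ref{cht} the module
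$H/\ell H$ is semisimple with invariants $H'/\ell H'$. Nakayama's lemma then
gives $H=H'\oplus H''$, and $H''/\ell H''$ has no nonzero invariants.

Now let $n$ be a power of $\ell$, and let $u_n$ be induced at $s$ by
$w\colon\cA_s\to\cB_s$. Take $s$ as base point, so that $w\in H$, and write
$cw=w'+w''$ with $w'\in H'$ and $w''\in H''$. Choose a descent over which $S$,
$\cA$, $\cB$, $s$ and $w$ are defined. The copy of $\Gamma$ given by $s$ fixes
$w$ and preserves $H'$ and $H''$. So it fixes $w'$. Thus $w'$ is
$\Pi$-invariant, and $w'\in\Hom(A,B)\otimes\Z_\ell$ by Theorem \ref{ZM}.

The class of $w$ modulo $n$ is $u_n$, which is $\pi_1(S)$-invariant. Hence the
class of $w''$ in $H''/nH''$ is invariant, and so it is killed by $c$.
Therefore $c^2u_n$ is the reduction of $cw'$, and it is algebraic.
\end{proof}

\section{$p$-divisible groups and bounded families}\label{atp}

We use two theorems of de Jong.

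\begin{thm}[{\cite[Cor.~1.2 and 2.5]{dJ98}}]\label{dj}
Let $R$ be a complete discrete valuation ring of characteristic $p$, with
fraction field $F$.
\begin{itemize}
\item[(i)] Every homomorphism between the generic fibres of two $p$-divisible
groups over $R$ extends uniquely over $R$.
\item[(ii)] Whether an abelian variety over $F$ has good reduction depends only
on its $p$-divisible group. The same holds for semistable reduction.
\end{itemize}
\end{thm}

\begin{lem}\label{lie}
In this situation let $A,B$ be semistable abelian varieties over $F$. An
isomorphism $\alpha\colon A[p^\infty]\to B[p^\infty]$ induces an isomorphism
$\Lie A\to\Lie B$ that identifies the Lie algebras of the N\'eron models.
\end{lem}

\begin{proof}
Let $\cG_A$ be the $p$-divisible group over $R$ of the Raynaud extension of
$A$, and $\cG_A^0$ its connected part. Both have the same Lie algebra as the
N\'eron model. By \cite[Ch.~III, Sect.~7]{FC}, $(\cG_A)_F$ is a subgroup of
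$A[p^\infty]$, and the quotient extends to an \'etale $p$-divisible group over
$R$. The same holds for $B$.

By Theorem \ref{dj}(i), the map $(\cG_A^0)_F\to B[p^\infty]/(\cG_B)_F$ extends
to a map from a connected group to an \'etale one. So it is zero. Applying
Theorem \ref{dj}(i) again, we see that $\alpha$ induces a map
$\cG_A^0\to\cG_B$ over $R$. Thus $\Lie\alpha$ maps the first lattice into the
second. The same argument applies to $\alpha^{-1}$.
\end{proof}

\begin{sect}\label{moduli}
Let $k$ be algebraically closed and $\ell\ge3$. Let $\cM$ be the fine moduli
space over $k$ of principally polarized $g$-dimensional abelian varieties with
symplectic level $\ell$ structure. We recall the properties of its minimal
compactification $\cM^*$ from \cite[Ch.~V, Ths.~2.3 and 2.5]{FC}.

The variety $\cM^*$ is projective, and the determinant of the Hodge bundle
extends to an ample line bundle $\omega$ on it. Each geometric point determines
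a principally polarized abelian variety of dimension at most $g$, and this
assignment is finite-to-one. The dimension is $g$ exactly on $\cM$. Let $R$ be
a discrete valuation ring over $k$, and let $\Spec R\to\cM^*$ send the generic
point into $\cM$. Then $\omega$ pulls back to the determinant of the invariant
differentials of the semiabelian model, and the image of the closed point
determines the abelian part of the reduction.

An abelian variety has finitely many principal polarizations up to automorphism
\cite[Th.~18.1]{Mi}. So a given abelian variety over $k$ underlies only
finitely many points of $\cM^*$. Extending $k$ produces no further such points.
\end{sect}

The next proof starts with the reduction to principal polarizations used in
\cite[Th.~3.1]{Z14}. The use of commuting monodromy groups on a product is a
familiar device in rigidity arguments; see \cite[Sects.~1.2--1.3]{Cheng} for
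the case of endomorphism ring $\Z$.

\begin{proof}[Proof of Theorem \ref{bt}]
\emph{Step 1. Reductions.} By Lemma \ref{base} we may take $k$ algebraically
closed, and we may replace $K$ by finite extensions. By Zarhin's trick
\cite[Ch.~IX, Sect.~1]{MB}, the variety $(B\times B^t)^4$ has a principal
polarization. If $B\in\BT(A,K)$ specializes to $B_0$, this variety lies in
$\BT((A\times A^t)^4,K)$, specializes to $(B_0\times B_0^t)^4$, and contains
$B$. By Theorem \ref{loz} it is therefore enough to prove the theorem for those
$B$ that admit a principal polarization.

Fix $\ell\ge3$ and enlarge $K$ so that $A[\ell]$ is constant. By Raynaud's
criterion and Theorem \ref{dj}(ii), every $B\in\BT(A,K)$ is semistable at all
prime divisors, and has good reduction at those where $A$ does. Apply
\ref{tame} to a model on which $A$ has good reduction. By purity of the branch
locus, all the $B[\ell]$ become representations of one topologically finitely
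generated group. After one more finite extension, all the $B[\ell]$ are
therefore constant.

Let $X$ be a normal projective model of the resulting field $K$, with smooth
locus $X^\circ$. Let $U\subset X^\circ$ be a dense open set on which $A$ has
good reduction.

\emph{Step 2. A family.} A principal polarization and a level structure on $B$
give a rational map $f_B\colon X\dashrightarrow\cM^*$, defined in codimension
one. By Lemma \ref{lie}, $f_B^*\omega$ agrees in codimension one with a line
bundle $\cL$ on $X^\circ$ that does not depend on $B$. Embed $\cM^*$ in
$\mathbf P^N$ by a power $\omega^m$. Then $f_B$ is given by a point of the
finite-dimensional vector space $H^0(X^\circ,\cL^m)^{N+1}$. The $N+1$ sections
have no common zero in codimension one.

Suppose that infinitely many non-isomorphic $B$ specialize to $B_0$. By
\ref{moduli} we may pass to an infinite subset and find one point
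$x\in\cM^*(k)$, with underlying variety $B_0$, that lies in the closure of the
image of every $f_B$. Call the corresponding points of the vector space
\emph{marked}, and write $B^{(t)}$ for the variety attached to a marked point
$t$. Let $T$ be a smooth dense open subset of a positive-dimensional component
of the closure of the marked points. The marked points are dense in $T$.

The tautological sections define a rational map
$f\colon X\times T\dashrightarrow\cM^*$, which restricts to $f_{B^{(t)}}$ for
marked $t$. Let $Y\subset U\times T$ be the closed set where the sections all
vanish or $f$ takes values outside $\cM$. For marked $t$ the fibre $Y_t$ has
codimension at least $2$ in $U$. After shrinking $T$, the set $Y$ thus has
codimension at least $2$. On its complement $f$ defines an abelian scheme
$\mathcal X$ with level $\ell$ structure.

By purity, $T_\ell(\mathcal X)$ is a representation of $\pi_1(U\times T)$. Its
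image is a pro-$\ell$ group. The maximal pro-$\ell$ quotient of
$\pi_1(U\times T)$ is the product of those of $\pi_1(U)$ and $\pi_1(T)$
(\cite[Exp.~XIII, Prop.~4.6]{SGA1}, \cite{Or}). So the Zariski closure $G$ of
the image is the product of two commuting normal subgroups $G_U$ and $G_T$, the
closures of the images of the two factors.

\emph{Step 3. The group $G_T$ is finite.} Let
$\Sigma\subset X\times T\times\cM^*$ be the closure of the graph of $f$. The
fibre of $\Sigma$ over $x$ is proper over $T$, and its image contains the
marked points. So it maps onto $T$. Choose a closed point of its generic fibre
over $T$, and a prime divisor $w$ of $k(X\times T)$ centered at this point of
$\Sigma$.

The valuation $w$ is trivial on $k(T)$, and its residue field is finitely
generated over $k(T)$. Hence its decomposition group has open image in
$\pi_1(T)$. The abelian part of the reduction of $\mathcal X$ at $w$ is
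geometrically isomorphic to $B_0$, which is defined over the algebraically
closed field $k$. So an open subgroup of the decomposition group acts trivially
on the graded pieces described in the proof of Lemma \ref{local}. It therefore
acts unipotently on $V_\ell(\mathcal X)$.

The map $\pi_1(U\times T)\to G/G_U$ factors through $\pi_1(T)$ and has dense
image. It follows that the identity component of $G/G_U$ is unipotent. By Lemma
\ref{ss} the identity component $G^\circ$ is semisimple, so $G/G_U$ is finite
and $G^\circ\subset G_U$. Thus $G_T^\circ$ is central in $G^\circ$, and hence
trivial.

\emph{Step 4. Conclusion.} Replace $T$ by a connected finite \'etale cover, so
that $G_T=1$, and mark the preimages of marked points. Choose a marked point
$t_0$ and a point $u_0\in U(k)$ with $(u_0,t_0)\notin Y$. Put $B'=B^{(t_0)}$.
The representations of $\pi_1(U\times T)$ attached to $\mathcal X$ and to the
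pullback of $B'$ both factor through $\pi_1(U)$, and they agree on
$U\times\{t_0\}$. So they are equal, once their stalks at $(u_0,t_0)$ are
identified.

Descend all these data to a finitely generated field $k_0$. The two
representations also agree on the copy of $\Gal(k_0)$ given by $(u_0,t_0)$,
because the fibres there are the same. So they agree on the whole arithmetic
fundamental group. By Theorem \ref{ZM} there is an isogeny from $B'$ to the
generic fibre of $\mathcal X$ over $k(X\times T)$, of some degree $d$. It
specializes to isogenies $B'\to B^{(t)}$ of degree $d$ for all marked $t$ in a
dense open subset of $T$.

These isogenies have only finitely many possible kernels. For the prime-to-$p$
part of the kernel this is clear. Since $B^{(t)}[p^\infty]\cong B'[p^\infty]$,
the $p$-part is the kernel of an endomorphism of $B'[p^\infty]$. It is killed
by $d$, so it depends only on the class of that endomorphism in the finite ring
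$\End(B'[p^\infty])/d$. Hence these $B^{(t)}$ fall into finitely many
isomorphism classes, a contradiction.
\end{proof}

The following lemma is known; compare \cite{DA,Sk}. We include the argument.

\begin{lem}\label{lift}
Let $A,B$ be abelian varieties over a field $F$ of characteristic $p$. There is
an integer $c\geq0$ such that, for every $a$ and every homomorphism
$u\colon A[p^a]\to B[p^a]$, the map $p^cu$ is induced by a homomorphism
$A[p^\infty]\to B[p^\infty]$ over $F$.
\end{lem}

\begin{proof}
First let $F$ be algebraically closed. Let $\Lambda$ be the module of linear
maps between the two Dieudonn\'e modules, and let $\varphi$ be conjugation by
Frobenius on $\Lambda[1/p]$. The Dieudonn\'e--Manin decomposition shows that
$(\varphi-1)\Lambda\supset p^b\Lambda$ for some $b\geq0$: use a geometric
series in nonzero slopes and Lang's theorem in slope zero. The map $u$ is
represented by some $f\in\Lambda$ with $(\varphi-1)f\in p^{a-1}\Lambda$. Then
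$(\varphi-1)p^{b+1}f\in(\varphi-1)p^a\Lambda$. So $p^{b+1}f$ is congruent
modulo $p^a$ to a $\varphi$-fixed element, as required.

For general $F$ put $J_a=\Hom(A[p^a],B[p^a])$. Embed $J_a$ in $J_{a+1}$ by
$u\mapsto u\circ p$, and let $J$ be the union. Then $J[p^a]=J_a$, and
multiplication by $p$ from $J_{a+1}$ to $J_a$ is restriction. By the first
case, $p^{b+1}J$ embeds in a finite sum of copies of $\Q_p/\Z_p$. Hence $p^cJ$
is divisible for some $c$. Dividing $p^cu$ repeatedly by $p$ in this group
gives the required homomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hom}]
First let $n$ be a power of $p$. Take $c$ from Lemma \ref{lift} and put
$u'=p^cu_n$. Over $K$ it is induced by some
$\eta\colon A[p^\infty]\to B[p^\infty]$. Let $\mathcal Y$ be the quotient of
$\cA\times\cB$ by the graph of $u'$, and let $Y$ be its generic fibre.

The automorphism $(x,y)\mapsto(x,y-\eta x)$ of $(A\times B)[p^\infty]$ carries
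the graph onto $A[n]\times0$. Hence $Y\in\BT(A\times B,K)$. Since $u'$ is
algebraic at $s$, the same formula shows that
$\mathcal Y_{\bar s}\cong\cA_{\bar s}\times\cB_{\bar s}$. By Theorem \ref{bt},
$Y$ belongs to a finite set that does not depend on $n$ or $u_n$.

The map $B\to Y$ is a closed immersion. By Theorem \ref{loz} and Poincar\'e
reducibility, there is an integer $e\geq1$, independent of $n$ and $u_n$, such
that multiplication by $e$ on $B$ extends to a homomorphism $Y\to B$. Its
pullback to $A\times B$ has the form $(x,y)\mapsto f(x)+ey$ and kills the graph
of $u'$. So $ep^cu_n=-f$ on $A[n]$, and $ep^cu_n$ is algebraic.

Now let $n$ be arbitrary. Let $r$ be the product of the $p$-part of $ep^c$ and
the prime-to-$p$ part of the integer $r'$ of Lemma \ref{homl}. By the Chinese
remainder theorem $ru_n$ is algebraic. Hence so is $du_n$, where $d=(n,r)$. A
homomorphism that induces $du_n$ kills $A[d]$, so it equals $du$ for some
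$u\in\Hom(A,B)$. Then $u_n-u$ vanishes on the image of multiplication by $d$ on
$\cA[n]$, and this image is $\cA[n/d]$.
\end{proof}

\section{Concluding remarks}\label{conclude}

\begin{sect}
\emph{The number in Theorem \ref{main} is not bounded independently of $B_0$.}
Let $k=\bar\F_p$, let $\mathcal E$ be a non-isotrivial elliptic curve over $K$
with an ordinary fibre $E$, and put $A=\mathcal E\times E$. There are
infinitely many $\ell$ with $\End(E)/\ell\cong\F_{\ell^2}$. For such $\ell$ the
group $\SL_2(\End(E))$ is transitive on the points of order $\ell$ of $E^2$. So
the surfaces $E\times E/W$, for the $\ell+1$ subgroups $W\subset E$ of order
$\ell$, are all isomorphic. On the other hand, every endomorphism of $E$ of
degree $\ell^2$ is $\ell$ times a unit. Hence the curves $E/W$, and with them
the surfaces $\mathcal E\times E/W$, fall into at least $(\ell+1)/3$
isomorphism classes.
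\end{sect}

\begin{sect}
\emph{The set $P$ in Theorem \ref{shaf} must contain $p$.} Take a
non-isotrivial elliptic curve over $\F_p(t)$ with good reduction at a rational
point. Its Frobenius twists all have the same fibre at that point and the same
ramification. No two of them are related by an isogeny of degree prime to $p$,
even geometrically.

Likewise, Theorem \ref{bt} does not hold for $\{p\}$-specializations. Over an
algebraically closed $k$, a constant elliptic curve with transcendental
$j$-invariant has infinitely many non-isomorphic Frobenius twists, all with the
same $p$-divisible group.
\end{sect}

\begin{sect}
\emph{For $p\le2g+1$ the ramification must be bounded.} In this range there is
a $g$-dimensional abelian variety $B_0$ over $k=\bar k$ with an automorphism of
order $p$. For $p=2$ use $-1$. For odd $p$ use the Jacobian of $y^2=x^p-x$,
multiplied by any abelian variety of dimension $g-(p-1)/2$. Twist $B_0$ by the
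covers $z^p-z=t^m$ of the affine line, where $p\nmid m$. All closed fibres of
the resulting abelian schemes are isomorphic to $B_0$. The schemes are pairwise
non-isogenous, since their Tate modules cut out different covers.
\end{sect}

\begin{sect}
\emph{The field $K$ must be finitely generated over $k$.} Over $\F_p((t))$, the
Tate curves with parameters $t^m$, $p\nmid m$, form an infinite subset of one
prime-to-$p$ isogeny class. The abelian part of the reduction is zero for each
of them.
\end{sect}

\begin{sect}
Our proofs give no effective bounds, apart from the bound in Step 2 of the
proof of Theorem \ref{shaf}. We have not shown that the $p$-part of $r$ in
Theorem \ref{hom} can be chosen independently of $s$.
\end{sect}

\end{document}
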